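# Essential self-adjointness of the wave operator from one timelike vector field

Claude

*Autonomous unpublished manuscript*

**Abstract.** We give a criterion for essential self-adjointness of the wave operator on a Lorentzian manifold. It needs no compactification, and it bounds only two derivatives of the metric, both along one timelike vector field. It extends the self-adjointness and Schwartz-to-Schwartz theorems of Jia, Molodyk and Sussman to radiative spacetimes containing finitely many eternal moving bodies, and to perturbations that do not decay. It also gives essential self-adjointness on asymptotically stationary spacetimes with arbitrary complete Cauchy surface, under a long-range condition whose constant is optimal.

## 1. Introduction

Let $(M,g)$ be a connected smooth Lorentzian manifold of signature $(-,+,\dots,+)$ with volume density $d\mathrm v$, and let $\Box_g=-\operatorname{div}_g\nabla$. Every symmetric differential operator with smooth coefficients and the same principal symbol has the form
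$$P=\Box_g+iA+\tfrac i2\operatorname{div}_gA+V,$$
where $A$ is a real vector field and $V$ is a real function. *Essentially self-adjoint* always means on $C_c^\infty(M)\subset L^2(M,d\mathrm v)$.

We call $g$ *non-trapping* if every maximal null geodesic eventually stays outside each compact subset of $M$, in both directions. This holds for all globally hyperbolic metrics. It allows light to remain in a bounded region of space.

### 1.1 Known results

- Dereziński and Siemssen proved essential self-adjointness on static spacetimes [DS1]. They conjectured it for a large class of asymptotically stationary spacetimes [DS2]. Kamiński [Ka] showed that global hyperbolicity and geodesic completeness do not suffice.
- Vasy [Va] and Nakamura–Taira [NT1] treated non-trapping asymptotically Minkowski metrics that are symbols on the radial compactification. Taira [Ta] showed in such a setting that the resolvent preserves Schwartz space.
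- Nakamura–Taira [NT2] treated $\mathbb R\times\Sigma$ with $\Sigma$ compact. Their metric converges to $-dt^2+g_\Sigma$, with all derivatives, at a rate $\langle t\rangle^{-1-\epsilon}$.
- Jia, Molodyk and Sussman [JMS] treated non-trapping radiative metrics on $\mathbb R^{1+d}$. They assume that $g$ differs from the Minkowski metric by a power-decaying conormal "de,sc" tensor on the compactification in which null infinity is blown up. They prove essential self-adjointness (their Theorem 1), and that $u\in\mathcal S'$ and $(P-z)u\in\mathcal S$ imply $u\in\mathcal S$ for nonreal $z$ (their Theorem 2). Molodyk–Vasy [MV] extend the underlying analysis to a geometric class of radiative spacetimes and prove a limiting absorption principle.

Static perturbations of the metric are excluded in [JMS], so the stars in their examples must form and then disintegrate. They expect that a three-body calculus could remove this restriction. Related work constructs Feynman propagators for asymptotically static potentials [BDG], and Feynman parametrices for exponentially decaying perturbations of spatially compact stationary spacetimes [Am].

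### 1.2 Results

For a vector field $Y$ put
$$\mathcal K(Y)=\mathcal L_Yg-(\operatorname{div}_gY)\,g .$$
Throughout, $c$ and $C$ denote positive constants. Pointwise norms refer to an auxiliary Riemannian metric $h$. Our hypotheses are the following.

**(H1)** There are a complete Riemannian metric $h$, a smooth function $\Omega\ge1$ and a smooth vector field $X$ such that
$$|X|\le C\Omega,\qquad g(X,X)\le-c\,\Omega^2,$$
$$|g|+|g^{-1}|+|d\Omega|+|\mathcal L_Xg|+|A|+|\mathcal L_XA|+|V|\le C.$$

**(H2)** There are smooth real functions $w_\pm,\lambda_\pm$ with
$$w_\pm\ge c\,\Omega^{-2},\qquad|\lambda_\pm|\le C,\qquad|d\log w_\pm|+|d\lambda_\pm|\le C/\Omega,$$
and a compact set $K_0$ outside which
$$\mathcal K(\pm w_\pm X)+\lambda_\pm w_\pm\,g\ \ge\ c\,w_\pm h .$$
Either $K_0$ is empty or $g$ is non-trapping.

Outside $K_0$, (H2) makes $w_+|g(X,\dot\gamma)|$ decrease, and $w_-|g(X,\dot\gamma)|$ increase, along null geodesics $\gamma$ with the time orientation of $X$.

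**Theorem 1.** *Assume (H1), (H2) and one of the following.*

*(a) $w_\pm\big(1+|\mathcal L_X^2g|^2+|\mathcal L_X^2A|^2\big)\le C\Omega^2$.*

*(b) $w_\pm\le C\Omega^C$, and $\mathcal L_X^kg$, $\mathcal L_X^kA$, $X^kV$ are bounded for each $k$.*

*Then $P$ is essentially self-adjoint. In case (b), for nonreal $z$ the resolvent $(\overline P-z)^{-1}$ preserves*
$$\mathcal S_X=\{u\in C^\infty(M):\ \Omega^kX^ju\in L^2\text{ for all }j,k\ge0\}.$$

For the first application let $\eta=-dt^2+dx^2$ on $\mathbb R^{1+d}$, $d\ge1$, and write $x=r\omega$ with $r=|x|$. Define $s\in\mathbb R$ and $\ell\ge0$ by $t\pm r=\sinh(s\pm\ell)$. Then $(s,\omega\sinh\ell)$ is a global smooth chart. Put
$$X_0=\partial_s,\qquad\Omega^2=\langle t-r\rangle\langle t+r\rangle=\cosh^2s+\sinh^2\ell .$$
The Minkowski metric and our choice of $h$ are
$$\eta=\Omega^2(-ds^2+d\ell^2)+r^2d\omega^2,\qquad h=\eta+2\Omega^2ds^2. \tag{1.1}$$

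Fix finitely many, possibly no, disjoint cones $\Gamma_j=\{|x_j|<\delta_0t_j\}$, where $0<\delta_0<1$. Here $(t_j,x_j)$ is obtained from $(t,x)$ by a Lorentz transformation, which may reverse time. Each cone surrounds one outgoing or incoming body.

**Theorem 2.** *There is $\delta_d>0$, depending only on $d$, with the following property. Let $g$ be a non-trapping Lorentzian metric on $\mathbb R^{1+d}$ and let $V$ be bounded. Assume the following outside a compact set.*

*(R1) Outside the cones, $|g-\eta|+|\mathcal L_{X_0}(g-\eta)|\le\delta_d$, and $\mathcal L_{X_0}^kg$, $\mathcal L_{X_0}^kA$ are bounded for $k\le2$.*

*(R2) In each $\Gamma_j$, in the coordinates $(t_j,x_j)$:*

- *the components of $g$ and $A$ stay bounded under $\langle x_j\rangle^{|\nu|}\partial_{x_j}^\nu(t_j\partial_{t_j})^k$ for $k+|\nu|\le2$;*
- *$g(\partial_{t_j},\partial_{t_j})\le-c$, and $g\ge c\,dx_j^2$ on the slices $t_j=\mathrm{const}$;*
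- *$t_j\partial_{t_j}g\to0$ uniformly as $t_j\to\infty$;*
- *$g-\eta\to0$ and $|x_j|\partial_{x_j}g\to0$ uniformly as $|x_j|\to\infty$.*

*Then $P$ is essentially self-adjoint.*

*Suppose also that the boundedness conditions hold for all $k,\nu$, for $V$ as well as $g$ and $A$, and that each Cartesian derivative of $g,A,V$ grows at most polynomially. Then, for nonreal $z$, $u\in\mathcal S'$ and $(P-z)u\in\mathcal S$ imply $u\in\mathcal S$.*

For the second application let $M=\mathbb R_t\times\Sigma$. Assume that $g$ induces Riemannian metrics $\gamma_t$ on the slices. Put $g_{00}=g(\partial_t,\partial_t)$ and $h=|g_{00}|dt^2+\gamma_t$.

**Theorem 3.** *Suppose that $\gamma_0$ is complete, $-C\le g_{00}\le-c$, $|g|+|A|+|V|\le C$, and*
$$|\partial_t^kg|+|\partial_t^kA|\le C\langle t\rangle^{-1}\qquad(k=1,2).$$
*Suppose also that, in the operator norm defined by $h$,*
$$\limsup_{|t|\to\infty}\ |t|\,\sup_\Sigma\big\|\partial_tg-\tfrac12(\operatorname{tr}_g\partial_tg)\,g\big\|_{\rm op}<1. \tag{1.2}$$
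*Then $P$ is essentially self-adjoint. In every dimension $\dim\Sigma\ge1$, the statement becomes false if $<1$ is replaced by $\le1$.*

**What is new.**

1. With no cones, Theorem 2 contains [JMS, Theorems 1 and 2]; see §7.3. It needs no decay of $g-\eta$ or $A$. For self-adjointness, two derivatives along $X_0$ replace conormal regularity. (In [JMS] it is remarked that some finite number of derivatives should suffice.)

2. With cones, Theorem 2 gives the extension expected in [JMS], for any finite number of bodies with distinct asymptotic velocities. For example, outside a compact set one may add $\sum_j\chi(|x_j|/t_j)\,k_j(x_j)$ to a metric of [JMS], provided the result is non-trapping. Here $\chi$ cuts off to $\Gamma_j$, and $k_j$ is a symbol of negative order such that $\eta+k_j$ has $\partial_{t_j}$ timelike and spacelike slices. The $k_j$ need not be small.

3. Theorem 3 proves the self-adjointness part of the Dereziński–Siemssen conjecture for an explicit class. Compared with [NT2], it needs no compactness, bounded geometry, spatial derivative bounds or short-range decay. The metric need not converge as $|t|\to\infty$, and the threshold is sharp.

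To my knowledge none of these statements was known. We do not treat horizons, ergoregions, the other signatures allowed in [Va, NT1], the limiting absorption principle, or the de,sc-Sobolev estimates of [JMS, Theorem 3].

### 1.3 Method and tools

We make $P-z$ elliptic by adding a small imaginary second-order term along $X$. We split the solution into positive and negative frequencies with a Hilbert transform along the flow of $X$. We then apply the energy multipliers $\pm w_\pm X$ to the two parts.

The use of the sign of $\operatorname{Im}z$ comes from [Va, NT1, JMS]. The sufficiency of a weighted $H^1$ bound is modelled on [NT2]. Weighted timelike multipliers near null infinity are used in [HV]. Elliptic regularisation, Agmon weights and Gaffney cutoffs are classical, and we use the idea of Calderón's transference principle [Ca2].

Besides interior elliptic estimates and the local pseudodifferential calculus, we quote two results.

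- **Calderón's commutator theorem** [Ca1]. On $L^2(\mathbb R)$, with $D=i\partial_\tau$, one has $\|[b,|D|]\|\le C\|b'\|_\infty$.
- **The sharp Gårding inequality** [Hö, Theorem 18.1.14]. If $B$ is a compactly supported classical pseudodifferential operator of order $m$ with nonnegative principal symbol, then $\operatorname{Re}\langle Bu,u\rangle\ge-C\|u\|^2_{H^{(m-1)/2}}$, with the norm taken over a compact set.

## 2. Calculus along the flow

Sections 2–5 prove Theorem 1. In case (a) we take $V=0$, since a bounded potential does not affect essential self-adjointness. We write $\|\cdot\|$ for $L^2(d\mathrm v)$ norms, and inner products are linear in the first slot. Put
$$\mathcal L=\mathcal L_X,\qquad\varrho=-1/g(X,X)\asymp\Omega^{-2}.$$

The Riemannian metric $h_X=g+2\varrho X^\flat\otimes X^\flat$ has inverse $g^{-1}+2\varrho X\otimes X$. Both are bounded, so $h_X\asymp h$. Also $\mathcal Lh_X$ and $\operatorname{div}X$ are bounded. Since $|X|$ grows at most linearly in the $h$-distance, the flow $\Phi_\tau$ of $X$ is complete.

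Let $\mathcal J=\mathbb C\oplus T^*_{\mathbb C}M$ and $Ju=(u,du)$. Let $\mathcal J^\dagger$ be the bundle of density-valued antilinear functionals on $\mathcal J$. In norms and pointwise inequalities we identify densities with functions using $d\mathrm v$.

The pullback $U_\tau=\Phi_\tau^*$ acts on functions and on sections of both bundles. It commutes with $J$ and preserves the pairing $(\Xi,F)=\int_M\Xi(F)$.

Call $\phi>0$ *tempered* if $|X\phi|\le C\phi$. Products of powers of $\Omega,w_\pm,\varrho$ are tempered. For tempered $\phi$, Gronwall's inequality gives
$$\|\phi U_\tau F\|\le Ce^{C|\tau|}\|\phi F\|. \tag{2.1}$$

A *smoothing average* is an operator $S=\int k(\tau)U_\tau\,d\tau$ with $k\in C_c^\infty(\mathbb R)$. Taking for $k$ a mollifier of width $\delta\le1$, we get
$$\|\phi F\|\le C\delta\|\phi\mathcal LF\|+\|\phi S_\delta F\|. \tag{2.2}$$

A *form* is a bundle map $G:\mathcal J\to\mathcal J^\dagger$, that is, a density-valued sesquilinear form. Write $G[u,v]=(GJu,Jv)$ and $G^{(j)}=\mathcal L^jG$. For $Y=\phi X$,
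$$G[Yu,v]+G[u,Yv]=-(\mathcal L_YG)[u,v], \tag{2.3}$$
provided the three integrands and $\phi\,G(Ju,Jv)$ are integrable. Indeed, for a density $e$ we have $\mathcal L_Ye=\mathcal L(\phi e)$, and $\int\mathcal Le=0$ whenever $e$ and $\mathcal Le$ are integrable.

Fix a real even $\chi_0\in C_c^\infty(-1,1)$ equal to $1$ near $0$, and define
$$\Pi_\pm=\frac12\pm\frac i{2\pi}\,\mathrm{p.v.}\!\int\chi_0(\tau)\,U_\tau\,\frac{d\tau}\tau .$$
These operators sum to $1$, commute with $J$ and $\mathcal L$, and are symmetric for the pairing. Along an orbit, $\Pi_\pm$ is a Fourier multiplier $\pi_\pm(D)$. Here $\pi_\pm$ is real and $\pi_\pm(\sigma)-1_{\{\pm\sigma>0\}}$ decreases rapidly. In particular, $\Pi_+\Pi_-$ is a smoothing average.

**Lemma 4.** *Let $\phi,\phi_1$ be tempered.*

*(i) $\|\phi\Pi_\pm F\|\le C\|\phi F\|$.*

*(ii) If $|G^{(j)}|\le C\phi_1/\phi$ for $j\le2$, then for $a,b\in\{0,1\}$,*
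$$\|\phi\,\mathcal L^b[G,\Pi_\pm]\mathcal L^aF\|\le C\|\phi_1F\|.$$
*If the hypothesis holds for every $j$, the conclusion holds for all $a,b\ge0$.*

*(iii) If $\phi y,\phi Xy\in L^2$, then $\operatorname{Re}\langle\phi^2\,iX\Pi_+y,y\rangle\ge-C\|\phi y\|^2$.*

*Proof.* For $x\in M$ put $F_x(\tau)=(U_\tau F)(x)$. This function takes values in the fixed fibre over $x$. By (2.1) and Fubini, for each bounded interval $I$,
$$\int_M\phi(x)^2\|F_x\|_{L^2(I)}^2\,d\mathrm v(x)\asymp\|\phi F\|^2 .$$
Under $F\mapsto F_x$, the operator $\mathcal L$ becomes $\partial_\tau$, and $\Pi_\pm$ becomes $\pi_\pm(D)$, whose kernel is supported in $[-1,1]$. So (i) follows from Plancherel's theorem.

For (ii), $G$ becomes multiplication by the matrix $(\Phi_\tau^*G)(x)$. Its derivatives of the orders in question are $O(\phi_1(x)/\phi(x))$ on bounded intervals. After inserting cutoffs, it suffices to bound $\partial^b[G,\pi_\pm(D)]\partial^a$ locally on $L^2(\mathbb R)$ for scalar $G\in C_c^\infty(\mathbb R)$.

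The commutator has a smooth kernel, controlled by the derivatives of $G$. This proves the last assertion of (ii).

For $a,b\le1$ we need a bound by $C\|G\|_{C^2}$. We may replace $\pi_\pm(D)$ by $p_\pm=1_{\{\pm D>0\}}$, because the difference has a smooth convolution kernel. The case $a=b=0$ is clear. The case $a+b=1$ follows from Calderón's theorem, the identity
$$[G,\operatorname{sgn}D]D=[G,|D|]-(\operatorname{sgn}D)[G,D],$$
and its adjoint.

For $a=b=1$ use $[G,p_+]=p_-Gp_+-p_+Gp_-$. Frequencies $\sigma,\sigma'$ of opposite signs satisfy $|\sigma-\sigma'|=|\sigma|+|\sigma'|$. Comparing Fourier kernels therefore gives
$$Dp_\pm Gp_\mp D=\int_0^\infty|D|e^{-r|D|}\,p_\pm G''p_\mp\,|D|e^{-r|D|}\,r\,dr .$$
Since $\int_0^\infty\||D|e^{-r|D|}f\|^2r\,dr=\frac14\|f\|^2$, Cauchy–Schwarz bounds this operator by $\frac14\|G''\|_\infty$.

For (iii), put $T=D\pi_+(D)$. Then $T\ge-C$, and $T-\frac12(D+|D|)$ is bounded. Write $\Phi_\tau^*(\phi^2d\mathrm v)=n_\tau^2\,\phi^2d\mathrm v$ with $n_\tau>0$. The functions $b_x(\tau)=\chi_0(\tau)n_\tau(x)/\|\chi_0\|_{L^2}$ are bounded and Lipschitz, uniformly in $x$. A change of variables gives
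$$\langle\phi^2iX\Pi_+y,y\rangle=\int_M\langle b_xTy_x,b_xy_x\rangle_{L^2(\mathbb R)}\,\phi^2d\mathrm v .$$
Write $b_xT=Tb_x+[b_x,T]$ and apply Calderón's theorem. The real part of the inner product is then at least $-C\|y_x\|^2_{L^2(-2,2)}$. ∎

## 3. Elliptic regularisation

Complex conjugation replaces $A$ by $-A$ and preserves the hypotheses. So it suffices to consider $\mu=\operatorname{Im}z>0$. For $0<\varepsilon\le1$ put
$$Q=X^*\varrho X,\qquad P_\varepsilon=P-z-i\varepsilon Q .$$
This operator is elliptic because $X$ is timelike. For test functions, $\langle P_\varepsilon u,v\rangle=G[u,v]$, where $G=\alpha-i\beta$ and $\alpha,\beta$ are the Hermitian forms
$$\alpha(Ju,Jv)=\Big(g^{-1}(du,d\bar v)+\tfrac i2(\bar v\,Au-u\,A\bar v)+(V-\operatorname{Re}z)u\bar v\Big)d\mathrm v,$$
$$\beta(Ju,Jv)=\big(\mu\,u\bar v+\varepsilon\varrho\,Xu\,X\bar v\big)d\mathrm v .$$

Constants are independent of $\varepsilon$ unless stated otherwise. The forms $G$ and $G^{(1)}$ are bounded. In case (a), $|G^{(j)}|\le C\Omega w_\pm^{-1/2}$ for $j\le2$. In case (b), every $G^{(j)}$ is bounded.

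Since $h_X\asymp h$,
$$\alpha(Ju,Ju)\ge c|Ju|^2-C|u|^2-2\varrho|Xu|^2.$$
For $\phi\ge0$, the quantity $G[u,\phi^2u]$ differs from $\int\phi^2G(Ju,Ju)$ by $O(\int\phi|d\phi||u||Ju|\,d\mathrm v)$. Taking real and imaginary parts gives
$$\|\phi Ju\|^2\le C\big(|G[u,\phi^2u]|+\|u\,d\phi\|^2+\|\phi\Omega^{-1}Xu\|^2\big), \tag{3.1}$$
$$\varepsilon\|\phi Ju\|^2+\|\phi u\|^2\le C|G[u,\phi^2u]|+C\int\phi|d\phi||u||Ju|\,d\mathrm v . \tag{3.2}$$
Both also hold with $G[\phi^2u,u]$ in place of $G[u,\phi^2u]$.

Completeness of $h$ provides compactly supported cutoffs tending to $1$ whose gradients tend to $0$ uniformly. Hence $C_c^\infty$ is dense in $H^1=\{u:Ju\in L^2\}$, and in its versions weighted by powers of $\Omega$.

Fix $f\in C_c^\infty$ in case (a), or $f\in\mathcal S_X$ in case (b). Let $\hat f$ be the section $(v,\xi)\mapsto f\bar v\,d\mathrm v$ of $\mathcal J^\dagger$. By (3.2) and Lax–Milgram, there is a unique $u=u_\varepsilon\in H^1$ with
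$$G[u,v]=\langle f,v\rangle=(\hat f,Jv)\qquad(v\in H^1). \tag{3.3}$$
It is smooth by ellipticity, and $\|u\|\le\|f\|/\mu$.

The next lemma is qualitative. It justifies the integrations by parts and absorptions that follow.

**Lemma 5.** *For fixed $\varepsilon$ and every $k$, we have $\Omega^kJX^ju\in L^2$. Here $j\le1$ in case (a), and $j$ is arbitrary in case (b).*

*Proof.* Suppose that $y\in H^1$ satisfies $|G[y,v]|\le\|\Omega^{-k}Jv\|$ for all $v\in H^1$. For $1\le l\le k$, apply (3.2) with $\phi=\min(\Omega,R)^l$. This gives
$$\varepsilon\|\phi Jy\|\le C(1+\|\Omega^{l-1}y\|).$$
The choice $\phi=1$ gives $\varepsilon\|Jy\|\le C$. Letting $R\to\infty$ and inducting on $l$, we get $\|\Omega^kJy\|\le C_{k,\varepsilon}$. This proves the case $j=0$.

Assume the lemma below order $j$ and put $y=X^{j-1}u$. By (2.3) and (3.3), $G[y,v]=(\Xi,Jv)$ with
$$\Xi=\mathcal L^{j-1}\hat f-\sum_{l\ge1}\binom{j-1}lG^{(l)}JX^{j-1-l}u .$$
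Both $\Xi$ and $\mathcal L\Xi$ lie in $\Omega^{-k}L^2$ for all $k$.

Pull this equation back by $\Phi_\tau$ and subtract the original. By (2.1) and the bound on $G^{(1)}$, the quotient $y_\tau=(U_\tau y-y)/\tau$ satisfies
$$|G[y_\tau,v]|\le C_{k,\varepsilon}\|\Omega^{-k}Jv\|\qquad(0<\tau\le1).$$
Apply the first paragraph and let $\tau\to0$. ∎

In particular, (3.3) holds whenever $\Omega^{-k}Jv\in L^2$ for some $k$. We next bound the low frequencies uniformly in $\varepsilon$.

**Lemma 6.** *Let $m=1$ in case (a), and let $m\ge1$ be any integer in case (b). There is $\Lambda$, independent of $\varepsilon$, such that*
$$u=(\Lambda-X)^mu_m,\qquad\|\Omega^mJu_m\|\le C .$$
*Consequently $\|\Omega^mSJu\|\le C_S$ for every smoothing average $S$.*

*Proof.* For large $\Lambda$ put
$$R_\pm=(\Lambda\mp\mathcal L)^{-1}=\int_0^\infty e^{-\Lambda\tau}U_{\pm\tau}\,d\tau .$$
By (2.1), these operators have norm at most $C/\Lambda$ on $\Omega^lL^2$ for $|l|\le m$. Put $u_j=R_+^ju$. Iterating (2.3) gives, for $1\le j\le m$,
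$$\langle f,R_-^jv\rangle=G[(\Lambda-X)^ju_j,R_-^jv]=\sum_{l=0}^j\binom jlG^{(l)}[u_j,R_-^lv].$$

Take $v=\Omega^{2j}u_j$ and let $E=\|\Omega^jJu_j\|$, which is finite by Lemma 5. Then
$$|G[u_j,\Omega^{2j}u_j]|\le CE+C\Lambda^{-1}E^2.$$
Insert this in (3.1) and use $Xu_j=\Lambda u_j-u_{j-1}$. For large $\Lambda$ we get $E\le C(1+\|\Omega^{j-1}u_{j-1}\|)$. Induction from $\|u_0\|\le C$ proves the bound.

The consequence holds because $S(\Lambda-\mathcal L)^m$ is again a smoothing average. ∎

## 4. The uniform estimate

**Proposition 7.** *Let $n=0$ in case (a), and let $n\ge0$ be any integer in case (b). For all sufficiently small $\varepsilon$,*
$$N_\pm:=\|w_\pm^{n+1/2}JX^n\Pi_\pm u_\varepsilon\|\le C .$$

The $N_\pm$ are finite by Lemmas 4 and 5. The proposition therefore follows from the next two lemmas, with $\delta$ small. The second lemma is not needed if $K_0$ is empty.

**Lemma 8.** *Let $K_1=\bigcup_{|\tau|\le1}\Phi_\tau(K_0)$. For small $\varepsilon$,*
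$$N_\pm^2\le C+C\|dX^nu\|^2_{L^2(K_1)} .$$

*Proof.* Replacing $X$ by $-X$ exchanges the two signs, so we treat $+$. Write
$$w=w_+,\quad\lambda=\lambda_+,\quad W=w^{2n+1},\quad y=\Pi_+u,\quad\psi=X^ny,\quad N=N_+ .$$
Choose $m$ in Lemma 6 with $W^{1/2}\le C\Omega^m$. In case (a), $m=1$ works.

Lower-order terms will be measured by
$$N'=\|W^{1/2}\Omega^{-1}\psi\|+\sum_{j<n}\|W^{1/2}JX^jy\| .$$
Apply (2.2) to each term, and use Lemma 6 and $\Omega^{-1}|X\psi|\le C|J\psi|$. This gives $N'\le C\delta(N+N')+C_\delta$. Hence, for every $\delta>0$,
$$N'\le\delta N+C_\delta . \tag{4.1}$$

*Step 1: the equation for $y$.* By (3.3), $G[y,v]=(\Xi,Jv)$, where
$$\Xi=\Pi_+\hat f+[G,\Pi_+](\Lambda-\mathcal L)^mJu_m .$$
Lemma 4(ii), with $\phi=W^{1/2}$ and $\phi_1=\Omega^m$, gives
$$\|W^{1/2}\mathcal L^b\Xi\|\le C\qquad(b\le n+1). \tag{4.2}$$
Take $v=(-X)^n\zeta$ with $\zeta\in C_c^\infty$. By (2.3),
$$\sum_{j=0}^n\binom njG^{(j)}[X^{n-j}y,\zeta]=(\mathcal L^n\Xi,J\zeta). \tag{4.3}$$
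By Lemma 5 and density, (4.3) holds for all $\zeta\in H^1$.

With a large constant $L$ to be fixed, choose
$$\zeta=W\Big(X+\big(n+\tfrac12\big)\lambda-iL\Big)\psi .$$
Since $|dW|\,|X|\le CW$, we have
$$J\zeta=\mathcal L(WJ\psi)+F_0,\qquad|F_0|\le C_LW|J\psi| . \tag{4.4}$$
Let $I$ be twice the real part of (4.3). Integrating by parts on its right side and using (4.2), we get
$$|I|\le C_LN . \tag{4.5}$$

*Step 2: expansion of the left side.* In the terms with $j\ge1$, insert (4.4) and integrate by parts once. These terms contribute
$$-2n\,(W\mathcal L\alpha)[\psi,\psi]+O(C_LNN')$$
to $I$. The main term comes from $j=1$; the Hermitian form $\mathcal L\beta$ drops out on taking real parts.

In the term $j=0$, (2.3) gives
$$2\operatorname{Re}\alpha[\psi,WX\psi]=-(\mathcal L_{WX}\alpha)[\psi,\psi].$$
In the zeroth-order part of the multiplier, a derivative falling on $W$ or $\lambda$ gains $\Omega^{-1}$ and so contributes $O(C_LNN')$. Altogether,
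$$I=I_1+I_2+I_3+O(C_LNN'),$$
where
$$I_1=\big(-\mathcal L_{WX}\alpha-2nW\mathcal L\alpha+(2n+1)\lambda W\alpha\big)[\psi,\psi],$$
$$I_2=2L\,(W\beta)[\psi,\psi],\qquad I_3=2\operatorname{Im}\beta[\psi,WX\psi].$$

*Step 3: lower bounds.* The constants in this step do not depend on $L$.

The tensor $\mathcal L_{\phi X}\alpha-\phi\mathcal L\alpha$ is pointwise linear in $d\phi$. Therefore
$$\mathcal L_{WX}\alpha+2nW\mathcal L\alpha=(2n+1)w^{2n}\mathcal L_{wX}\alpha .$$
Also, $-\mathcal L_Y(g^{-1}d\mathrm v)$ equals $\mathcal K(Y)\,d\mathrm v$ with indices raised. The lower-order coefficients of $\mathcal L_{wX}\alpha$ are $O(w)$. Hence
$$I_1=(2n+1)\int w^{2n}\big(\mathcal K(wX)+\lambda wg\big)(\nabla\psi,\nabla\bar\psi)\,d\mathrm v+O(\|W^{1/2}\psi\|N).$$
By (H2),
$$I_1\ge cN^2-C\|W^{1/2}\psi\|^2-C\|d\psi\|^2_{L^2(K_0)} .$$

Directly from the definition of $\beta$,
$$I_2\ge2L\mu\|W^{1/2}\psi\|^2,$$
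$$I_3=2\mu\operatorname{Re}\langle W\,iX\psi,\psi\rangle+2\varepsilon\operatorname{Re}\langle W\varrho\,iX(X\psi),X\psi\rangle .$$
Split $iX=iX\Pi_++iX\Pi_-$. Lemma 4(iii) applies to the first part. For the second, $X\Pi_-\psi$ and $X^2\Pi_-\psi$ are smoothing averages of $u$, so Lemma 6 bounds them with weight $W^{1/2}$. Thus
$$I_3\ge-C\|W^{1/2}\psi\|^2-C\varepsilon N^2-C .$$

*Step 4: absorption.* Fix $L$ so that $I_2$ absorbs the negative multiples of $\|W^{1/2}\psi\|^2$. Take $\varepsilon$ small, and use (4.5) and (4.1) with small $\delta$. This gives
$$N^2\le C+C\|d\psi\|^2_{L^2(K_0)}.$$
On $K_0$ we have $d\psi=\Pi_+(1_{K_1}dX^nu)$, so Lemma 4(i) finishes the proof. ∎

**Lemma 9.** *Let $g$ be non-trapping, let $\chi\in C_c^\infty(M)$ be real, and let $\delta>0$. For small $\varepsilon$,*
$$\|\chi\,dX^nu\|^2\le\delta(N_+^2+N_-^2)+C_\delta .$$

*Proof.* Let $p=g^{-1}(\xi,\xi)$ and $\sigma=-\xi(X)$ be the principal symbols of $P$ and $iX$. On $\mathcal N=\{p=0,\ \xi\ne0\}$ we have $|\sigma|\asymp\Omega|\xi|$. Put $\mathcal N_\pm=\mathcal N\cap\{\pm\sigma>0\}$.

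The rescaled Hamilton field $\mathsf H=\Omega|\xi|^{-1}H_p$ has base speed $O(\Omega)$. It therefore generates a complete flow $\Psi_\tau$ on $\mathcal N/\mathbb R_+$.

*Step 1: averaging.* Let $0\le k\in C_c^\infty(M)$. We claim that $T^{-1}\int_0^Tk\circ\Psi_\tau\,d\tau\to0$ uniformly as $T\to\infty$.

Otherwise, a vague limit of orbit averages would be a finite invariant measure $\nu$ with $\int k\,d\nu>0$. But $\int k\,d\nu=\int k\circ\Psi_\tau\,d\nu\to0$, by non-trapping and dominated convergence. This proves the claim.

Given $\delta'>0$, it follows that for large $T$ the compactly supported function
$$\Theta_{k,\delta'}=\int_0^T(1-\tau/T)\,k\circ\Psi_\tau\,d\tau\ \ge0$$
satisfies $\mathsf H\Theta_{k,\delta'}\le-k+\delta'$.

*Step 2: an escape function.* On $\mathcal N_\pm$ put $a_0=w_\pm|\sigma|=-\xi(\pm w_\pm X)$. Since $H_p(\xi(Y))=(\mathcal L_Yg)(\xi^\sharp,\xi^\sharp)$, (H2) gives $\mathsf H\log a_0\le-c$ outside $K_0$.

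Choose $0\le k\in C_c^\infty(M)$ with $k\ge\mathsf H\log a_0+c$. Then $a=a_0\exp\Theta_{k,c}$ satisfies $\mathsf Ha\le0$ and $a\asymp a_0$. In particular,
$$\Omega^{-1}|\xi|\,a^{2n+1}\asymp w_\pm^{2n+1}\sigma^{2n}|\xi|^2\quad\text{on }\mathcal N_\pm .$$
Put $b=C_1a^{2n+1}\Theta_{\chi^2,\delta'}$, choosing first $C_1$ large and then $\delta'$ small. We obtain
$$-H_pb>(\chi^2-\delta w_\pm^{2n+1})\,\sigma^{2n}|\xi|^2\quad\text{on }\mathcal N_\pm .$$

Extend $b$ to a nonnegative homogeneous symbol of degree $2n+1$ with compact base support. Let $\chi_1\in C_c^\infty(M)$ equal $1$ near the base supports of $b$ and $\chi$. Choose degree-zero symbols $0\le e_\pm\le1$ with compact base support, supported in $\{\pm\sigma>0\}$ and equal to $1$ on $\mathcal N_\pm$ over $\operatorname{supp}\chi_1$. By compactness, for large $C_\delta$,
$$\chi^2\sigma^{2n}|\xi|^2\le-H_pb+\delta\sum_\pm e_\pm^2w_\pm^{2n+1}\sigma^{2n}|\xi|^2+C_\delta\chi_1^2p^2|\xi|^{2n-2} \tag{4.6}$$
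on all of $T^*M\setminus0$.

*Step 3: quantisation.* Quantise $b$ as a symmetric operator $B$. Quantise $e_\pm$ as operators $E_\pm$ on one-forms, microsupported in $\{\pm\sigma>0\}$. All kernels are compactly supported. The Sobolev norms below are over sufficiently large compact sets, which depend on $\delta$ but not on $\varepsilon$.

The principal symbol of $i[B,P]$ is $-H_pb$. By (4.6) and sharp Gårding,
$$\|\chi dX^nu\|^2\le\langle i[B,P]u,u\rangle+\delta\sum_\pm\|E_\pm w_\pm^{n+1/2}dX^nu\|^2+C_\delta\big(\|Pu\|_{H^{n-1}}^2+\|u\|^2_{H^{n+1/2}}\big).$$
From $Pu=f+zu+i\varepsilon Qu$ we get
$$\langle i[B,P]u,u\rangle=-2\operatorname{Im}\langle Bf,u\rangle-2\mu\langle Bu,u\rangle-2\varepsilon\operatorname{Re}\langle BQu,u\rangle .$$
The operator $BQ$ has order $2n+3$ and nonnegative principal symbol. So both this expression and $\|Pu\|^2_{H^{n-1}}$ are at most
$$C_\delta\big(1+\|u\|^2_{H^{n+1/2}}+\varepsilon\|u\|^2_{H^{n+1}}\big).$$

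Next, $E_\pm w_\pm^{n+1/2}dX^n\Pi_\mp$ is bounded on $L^2$. To see this, work in a small flow box. There $\Pi_\mp u=\pi_\mp(D)\tilde u$, where $\tilde u$ is the cut-off pullback of $u$ along longer flow segments, and $\|\tilde u\|_{L^2}\le C\|u\|$. The multiplier $\pi_\mp(\sigma)$ decreases rapidly on closed cones in $\{\pm\sigma>0\}$, which proves the boundedness.

Since $|e_\pm|\le1$, we also have $\|E_\pm F\|\le2\|F\|+C_\delta\|F\|_{H^{-n-1}}$. Splitting $u=\Pi_+u+\Pi_-u$ gives
$$\|E_\pm w_\pm^{n+1/2}dX^nu\|\le2N_\pm+C_\delta.$$
We conclude that
$$\|\chi dX^nu\|^2\le8\delta(N_+^2+N_-^2)+C_\delta\big(1+\|u\|^2_{H^{n+1/2}}+\varepsilon\|u\|^2_{H^{n+1}}\big). \tag{4.7}$$

*Step 4: lower-order terms.* The operator $dX^n$ is elliptic where $\sigma\ne0$. Near $\sigma=0$, $P_\varepsilon$ is elliptic uniformly in $\varepsilon$. Hence for each compact $K$,
$$\|u\|_{H^{n+1}(K)}\le C_K(1+N_++N_-). \tag{4.8}$$
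This estimate does not use non-trapping.

Interpolate the $H^{n+1/2}$ norm between (4.8) and $\|u\|\le C$, and take $\varepsilon$ small. Then (4.7) gives the lemma with $9\delta$ in place of $\delta$. ∎

## 5. Proof of Theorem 1

### 5.1 Essential self-adjointness

Let $f\in C_c^\infty$. Since $w_\pm\ge c\Omega^{-2}$, Proposition 7 with $n=0$ gives
$$\|\Omega^{-1}Ju_\varepsilon\|\le C. \tag{5.1}$$
We need two further facts.

First, $P_\varepsilon C_c^\infty$ is dense in $L^2$. Indeed, a function $v\in L^2$ orthogonal to this range is smooth and satisfies $G[\chi^2v,v]=0$ for all cutoffs $\chi$. By (3.2), $\varepsilon\|\chi Jv\|\le C\|v\,d\chi\|$. Letting $\chi\to1$ gives $v=0$.

Second, for $\varphi\in C_c^\infty$,
$$\varepsilon\|Q\varphi\|\le C\big(\|P_\varepsilon\varphi\|+\|\Omega^{-1}J\varphi\|\big). \tag{5.2}$$
To prove this, put $\psi=X\varphi$ and $E=\|\Omega^{-1}J\psi\|$. Both $\|Q\varphi\|$ and $\|X(\Omega^{-2}\psi)\|$ are at most $CE$. By (2.3),
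$$G[\psi,\Omega^{-2}\psi]=-\langle P_\varepsilon\varphi,X(\Omega^{-2}\psi)\rangle-G^{(1)}[\varphi,\Omega^{-2}\psi].$$
Apply (3.2) to $\psi$ with $\phi=\Omega^{-1}$, and use $\Omega^{-2}|\psi|\le C\Omega^{-1}|J\varphi|$. This gives
$$\varepsilon E^2\le C\big(\|P_\varepsilon\varphi\|+\|\Omega^{-1}J\varphi\|\big)E,$$
which proves (5.2).

Now choose $\varphi_\varepsilon\in C_c^\infty$ with $\|P_\varepsilon\varphi_\varepsilon-f\|\le\varepsilon$. By (3.2), $\|J(\varphi_\varepsilon-u_\varepsilon)\|\le C$. With (5.1), this shows that $\varphi_\varepsilon$ and $\Omega^{-1}J\varphi_\varepsilon$ are bounded in $L^2$.

By (5.2), $\varepsilon Q\varphi_\varepsilon$ is bounded in $L^2$. It tends to zero in distributions, hence weakly in $L^2$. Therefore
$$(P-z)\varphi_\varepsilon=P_\varepsilon\varphi_\varepsilon+i\varepsilon Q\varphi_\varepsilon\rightharpoonup f .$$
The weak and norm closures of a subspace agree, so $(P-z)C_c^\infty$ is dense. This holds for both signs of $\operatorname{Im}z$, so $P$ is essentially self-adjoint.

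### 5.2 The mapping property

Assume (b) and let $f\in\mathcal S_X$. We have the identity
$$\mathcal K(\phi Y)=\phi\,\mathcal K(Y)+d\phi\otimes Y^\flat+Y^\flat\otimes d\phi-(Y\phi)\,g . \tag{5.3}$$
It shows that (H2) survives replacing $w_\pm$ by $\Omega^\delta w_\pm$ for a small $\delta>0$. Proposition 7 then gives, for each $n$ and small $\varepsilon$,
$$\|\Omega^{-(2-\delta)(n+1/2)}X^nu_\varepsilon\|\le C_n . \tag{5.4}$$

Fix $k$ and put
$$M_j=\sum_{l\le j}\|\Omega^{k-2j}X^lu_\varepsilon\|.$$
These quantities are finite by Lemma 5. Integration by parts along $X$ and Cauchy–Schwarz give $M_j^2\le CM_{j-1}M_{j+1}$. Hence
$$M_j\le CM_0^{1-j/n}M_n^{j/n}\qquad(0\le j\le n).$$
By (5.4), $M_n\le C$ once $\delta n\ge k+1$.

Apply (3.2) with $\phi=\Omega^k$, and then (3.1) with $\phi=\Omega^{k-1}$. We obtain
$$M_0\le C\big(1+\|\Omega^{k-1}Ju_\varepsilon\|\big)\le C(1+M_1)\le C\big(1+M_0^{1-1/n}\big).$$
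So $M_0$, and then every $M_j$, stays bounded as $\varepsilon\to0$.

Let $u$ be a weak $L^2$ limit of $u_\varepsilon$ along a sequence $\varepsilon\to0$. It solves $(P-z)u=f$, so $u=(\overline P-z)^{-1}f$ by §5.1. It is smooth by (4.8). Since $k$ was arbitrary, $u\in\mathcal S_X$. ∎

## 6. Proof of Theorem 3

For a function $\phi(t)$, identity (5.3) becomes
$$\mathcal K(\phi\,\partial_t)=\phi\,\mathcal K(\partial_t)-\phi'\big(|g_{00}|dt^2+\gamma_t\big), \tag{6.1}$$
where $\mathcal K(\partial_t)=\partial_tg-\frac12(\operatorname{tr}_g\partial_tg)g$.

Take $\Omega=\langle t\rangle$ and $X=\langle t\rangle\partial_t$. The metric $h$ is complete, because $|g_{00}|\ge c$ and $\gamma_t\asymp\gamma_0$ on bounded time intervals. In an $h$-orthonormal frame $|\det g|\ge1$, so $g^{-1}$ is bounded. The derivative assumptions give
$$|\mathcal L_Xg|+|\mathcal L_XA|\le C,\qquad|\mathcal L_X^2g|+|\mathcal L_X^2A|\le C\langle t\rangle .$$
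In particular, (H1) holds.

By (1.2), there is a smooth function $\kappa(t)$ that equals $1/|t|$ for large $|t|$ and satisfies $\kappa\ge\|\mathcal K(\partial_t)\|_{\rm op}+c\langle t\rangle^{-1}$ everywhere. Put
$$\phi_\pm=\exp\Big(\mp\int_0^t\kappa\Big),\qquad w_\pm=\phi_\pm/\langle t\rangle,\qquad\lambda_\pm=0 .$$
Then $c\langle t\rangle^{-2}\le w_\pm\le C$ and $|d\log w_\pm|\le C/\langle t\rangle$. By (6.1),
$$\mathcal K(\pm w_\pm X)=\phi_\pm\big(\kappa h\pm\mathcal K(\partial_t)\big)\ge c\,w_\pm h .$$
So Theorem 1(a) applies with $K_0$ empty.

**Sharpness.** On $\mathbb R\times(\mathbb R/2\pi\mathbb Z)^d$ take $A=0$, $V=0$ and
$$g=-dt^2+a(t)^2dx_1^2+dx_2^2+\dots+dx_d^2,\qquad a=\langle t\rangle^{-1}(1+\log\langle t\rangle)^{-2}.$$
Here $\|\mathcal K(\partial_t)\|_{\rm op}=|a'/a|$. So the left side of (1.2) equals $1$, and all other hypotheses hold.

For $u=\varphi(t)e^{ix_1}$ and $d\tau=dt/a$, the equation $\Box_gu=iu$ reads
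$$\varphi_{\tau\tau}+\varphi=ia^2\varphi .$$
Since $\int a^2d\tau=\int a\,dt<\infty$, Gronwall's inequality shows that every solution is bounded. The spacetime has finite volume, so $u\in L^2$. Thus $\Box_g$ is not essentially self-adjoint. ∎

**Remarks.** Taking $\kappa=(1+\delta)/|t|$ for large $|t|$ in this example shows that the bound $w_\pm\ge c\Omega^{-2}$ in Theorem 1 cannot be weakened to $w_\pm\ge c\Omega^{-2-\delta}$.

By Theorem 1, the metric in Theorem 3 may also be changed on a compact set, provided it stays non-trapping and $\partial_t$ extends across that set as a timelike field.

## 7. Proof of Theorem 2

We use $h$ and $\Omega$ from (1.1). The metric $h$ is complete because $h\ge ds^2+d\ell^2$, and $|d\Omega|\le C$.

It suffices to construct $X,w_\pm,\lambda_\pm$ outside a large ball. Indeed, $\mathbb R^{1+d}$ is simply connected, so $g$ is time-orientable. The exterior of the ball is connected, so a timelike field there extends to a timelike field everywhere by a partition of unity.

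### 7.1 The multipliers

*Minkowski space.* Since $r=\cosh s\sinh\ell$, (1.1) gives
$$\mathcal K_\eta(X_0)=2q\,r^2d\omega^2-(d-1)(\tanh s)\,\eta,\qquad q=\tanh s\,\frac{\sinh^2\ell}{\Omega^2}\in(-1,1).$$
Put
$$w_\pm^0=e^{\mp2s},\qquad\lambda^0_\pm=1\pm(d-1)\tanh s .$$
Using (5.3) and $X_0^\flat=-\Omega^2ds$, we find
$$\frac{\mathcal K_\eta(\pm w^0_\pm X_0)}{w^0_\pm}+\lambda^0_\pm\eta=\Omega^2(ds^2+3\,d\ell^2)+(3\pm2q)\,r^2d\omega^2\ \ge\ h . \tag{7.1}$$
Also $|ds|=1/\Omega$, $|X_0|=\Omega$, and $\frac14\Omega^{-2}\le w_\pm^0\le4\Omega^2$.

Replacing $\eta$ by a nearby metric $g$ changes the left side of (7.1) by
$$O\big(|g-\eta|+|\mathcal L_{X_0}(g-\eta)|\big),$$
with a constant depending only on $d$. For small $\delta_d$, this verifies (H1), (H2) and (a) outside the cones.

*The cones.* Time reflection sends $(s,X_0)$ to $(-s,-X_0)$ and exchanges the two signs. So it suffices to treat a future cone.

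In the cone, $h$ is comparable to the Euclidean metric and $\Omega\asymp t_j$ for large $t_j$. We have
$$\Omega^4=(1+t^2-r^2)^2+4r^2,\qquad\cosh2s=t^2-r^2+\Omega^2,\qquad X_0=-\Omega^2\nabla^\eta s .$$
It follows that in the cone
$$s-\tfrac12\log\big(4(t^2-r^2)\big)\qquad\text{and}\qquad X_0-(t\partial_t+x\cdot\partial_x)$$
are symbols of orders $-2$ and $-1$ respectively. The two leading expressions are Lorentz invariant. We may therefore work in the coordinates $(t_j,x_j)$, and we drop the index $j$.

Put $\rho=|x|/t$ and fix a small $\delta<\delta_0$. Choose a smooth cutoff $0\le\vartheta(\rho)\le1$ that vanishes near $0$, equals $1$ for $\rho\ge\delta$, and satisfies $|\rho\vartheta'|\le\delta$. This is possible by letting $\vartheta$ vary slowly in $\log\rho$. Choose another cutoff $0\le\vartheta_1(\rho)\le1$ that vanishes near $0$ and equals $1$ on $\operatorname{supp}\vartheta$. Define
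$$X=\vartheta X_0+(1-\vartheta)\,t\partial_t,\qquad\tilde s=\vartheta s+(1-\vartheta)\log(2t),$$
$$w_\pm=e^{\mp2\tilde s},\qquad\lambda_\pm=\vartheta\lambda^0_\pm+(\vartheta_1-\vartheta)(1\mp1).$$
These agree with the Minkowski choices for $\rho\ge\delta$.

On $\operatorname{supp}\vartheta_1$ we have $|x|\ge ct$. There (R2) says that $g$ and $A$ obey symbol estimates of order zero through two derivatives, and that $g-\eta$ and $t\,\partial g$ tend to $0$. Off $\operatorname{supp}\vartheta$ we have $X=t\partial_t$. Moreover $\tilde s-s$ is bounded, and $|d\tilde s|+|d\lambda_\pm|\le C/t$.

Together with (R2), these facts give (H1), condition (a), and all of (H2) except positivity. We check positivity for large $t$ in three regions.

**Region $\rho\ge\delta$.** Here (7.1) and the perturbation argument apply.

**Region $\rho\le\delta$, within $\operatorname{supp}\vartheta$.** We write $\simeq$ for equality up to $O(\delta)+o(1)$ as $t\to\infty$, where the $O(\delta)$ constant depends only on $d$. Then
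$$t\,d\tilde s\simeq dt,\qquad X/t\simeq\partial_t,\qquad\lambda_\pm\simeq1\pm(\vartheta d-1),$$
$$\mathcal K(X)\simeq(1-\vartheta d)\,\eta-2(1-\vartheta)\,dx^2 .$$
By (5.3),
$$w_\pm^{-1}\mathcal K(\pm w_\pm X)+\lambda_\pm g\ \simeq\ dt^2+\big(3\mp2(1-\vartheta)\big)dx^2 .$$
This is uniformly positive for small $\delta$ and large $t$.

**Region outside $\operatorname{supp}\vartheta$.** Here $w_+X=(4t)^{-1}\partial_t$ and $-w_-X=-4t^3\partial_t$. Put $e=|g_{00}|dt^2+\gamma_t$, where $\gamma_t$ is the induced metric on slices. By (R2), $e$ is uniformly positive. By (6.1),
$$w_\pm^{-1}\mathcal K(\pm w_\pm X)=(2\mp1)\,e\pm t\,\mathcal K(\partial_t)=(2\mp1)\,e+o(1).$$
In this region $\lambda_+=0$ and $0\le\lambda_-\le2$. Where $\lambda_-\ne0$, we have $g\to\eta$, so $3e+\lambda_-g\ge e-o(1)$. Positivity follows for both signs.

Thus Theorem 1(a) applies, and $P$ is essentially self-adjoint.

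### 7.2 Schwartz functions

Under the additional hypotheses, the same construction satisfies (b). Let $f\in\mathcal S\subset\mathcal S_X$. Then $u=(\overline P-z)^{-1}f$ belongs to $\mathcal S_X$.

Put $\mathcal H^m=\bigcap_k\langle(t,x)\rangle^{-k}H^m(\mathbb R^{1+d})$. We have $\Omega^2\ge\langle(t,x)\rangle$ and $|\det g|\asymp1$. So $X^ju\in\mathcal H^0$ for all $j$.

The operator $\mathcal E=P+2Q$ has principal symbol $h_X^{-1}$ and is elliptic. Its inverse ellipticity constant grows at most polynomially, as does each derivative of its coefficients and of $X$. Interior estimates, whose constants depend polynomially on these quantities, show that
$$v\in\mathcal H^0,\quad\mathcal Ev\in\mathcal H^m\quad\Longrightarrow\quad v\in\mathcal H^{m+2}.$$

Suppose that $X^ju\in\mathcal H^m$ for all $j$. The same then holds for $\mathcal Eu=f+zu+2Qu$. Moreover,
$$\mathcal EX^ju=X^j\mathcal Eu+\sum_{l<j}\mathcal E_{jl}X^lu,$$
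where the $\mathcal E_{jl}$ are second-order operators with the same polynomial bounds. Induction on $j$ gives $X^ju\in\mathcal H^{m+2}$ for all $j$. Induction on $m$ gives $u\in\mathcal S$.

So $P-z$ maps $\mathcal S$ onto $\mathcal S$ for every nonreal $z$. If $u'\in\mathcal S'$ also solves $(P-z)u'=f$, then $u'-u$ annihilates $(P-\bar z)\mathcal S=\mathcal S$. Hence $u'=u\in\mathcal S$. ∎

### 7.3 The theorems of Jia–Molodyk–Sussman as a special case

Near null infinity, the de,sc vector fields of [JMS, §2.2] are generated over the conormal functions $S^0$ by
$$\Omega^{-1}\partial_s,\qquad\Omega^{-1}\partial_\ell,\qquad r^{-1}\partial_\omega .$$
Elsewhere they are generated by the Cartesian derivatives. So $h$ is equivalent to a de,sc fibre metric.

In the null coordinates $t\pm r$,
$$X_0=\langle t+r\rangle\partial_{t+r}+\langle t-r\rangle\partial_{t-r}.$$
This field is tangent to all boundary faces of their compactification, so it preserves $S^0$. Its brackets with the generators above are $S^0$-combinations of those generators.

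The hypothesis of [JMS] on $g$ therefore gives $|\mathcal L_{X_0}^k(g-\eta)|\to0$ at infinity for every $k$. Each $\mathcal L_{X_0}^k\eta$ is bounded, by (1.1). Their hypothesis on the lower-order terms makes every $\mathcal L_{X_0}^kA$ and $X_0^kV$ bounded. Finally, conormal coefficients have polynomially bounded Cartesian derivatives. So both parts of Theorem 2 apply with no cones.
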